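\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Lorentz process with deterministic holes in a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the scaling limit of a periodic Lorentz process in a tube divided by a wall with small, time-dependent holes. The holes are deterministic, the scatterers need no symmetry, and the horizon may be finite or infinite. For holes of critical size the limit is a quasi-reflected Brownian motion with an explicit crossing rate. Larger holes give Brownian motion and smaller ones give reflected Brownian motion. A second threshold decides whether the particle remembers the side on which it started.
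\end{abstract}

\textbf{A particle bouncing among periodic convex obstacles moves, on large scales, like a Brownian particle. A wall with a tiny hole can turn into a semipermeable membrane in the same limit. This was known when the hole is moved to a new random place at every collision. We show that the chaos of the billiard is enough by itself: the hole may stay in one place or follow a prescribed schedule, and the limit sees only its size.}

\section{Introduction}

The periodic Lorentz process converges to Brownian motion (BM), with normalization $\sqrt n$ for a finite horizon \cite{BS,BSC} and $\sqrt{n\log n}$ for an infinite one \cite{SV07,CD}. Much less is known once periodicity is broken. For a finite horizon, local perturbations and reflecting walls were treated in \cite{DSV}. For an infinite horizon, the invariance principle under local perturbations is listed as open in \cite{Sz}; a random walk analogue is in \cite{PSz}.

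N\'andori and Sz\'asz \cite{NSz} placed a wall with a shrinking hole across a strip and obtained quasi-reflected Brownian motions in the limit. They assumed that the positions of the hole are independent and uniform, that the scatterers are symmetric about the wall, and that the horizon is finite. The first assumption supplies the Poisson statistics of the crossings, and the second makes the distance from the wall that of the periodic process. We remove all three. Poisson laws for visits to deterministic small sets are known for Sinai billiards \cite{PS} and for some systems of infinite measure \cite{BT}, but there the targets do not act on the dynamics.

We now describe the model. The tube $\mathbb R\times(\mathbb R/\mathbb Z)$ carries a $\mathbb Z$-periodic configuration of convex scatterers with disjoint closures and $C^3$ boundaries of positive curvature. (A strip with reflecting sides is reduced to a tube by unfolding.) Let $P$ be the total perimeter of the scatterers in one period. We call the horizon {\it infinite} if the horizontal component of the free flight is unbounded, and {\it finite} otherwise. Put $\ell(x)=\log x$ in the first case, $\ell(x)=1$ in the second, and
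\[ a_n=\sqrt{n\,\ell(n)}. \]

The {\it wall} is the part of $\{x=0\}$ outside the scatterers. We assume that it is tangent to none of them. Its endpoints, if any, are the {\it corners}; a corner is {\it oblique} if its angle is not right. The phase space $\mathcal M$ consists of the outgoing unit vectors on the scatterers, with the usual coordinates $(l,\varphi)$ and the measure $d\mu=(2P)^{-1}\cos\varphi\,dl\,d\varphi$. During the flight from $x_k\in\mathcal M$ to $x_{k+1}\in\mathcal M$ the particle passes through the {\it hole} $I_k$, a subset of the wall, and is reflected by the rest of the wall. Thus time counts collisions with scatterers only, as it does in the proof in \cite{NSz}. Each map $x_k\mapsto x_{k+1}$ is invertible and preserves $\mu$.

Let $X_k$ be the horizontal position of $x_k$, and let ${\bf W}_n\in C[0,1]$ interpolate the values ${\bf W}_n(k/n)=X_k/a_n$ linearly. The holes $I_k=I_{n,k}$ may depend on $n$. We assume:
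\begin{itemize}
\item[(H1)] each hole is a union of at most $J$ intervals, and $|I_{n,k}|\to0$ as $\min(n,k)\to\infty$;
\item[(H2)] $\displaystyle\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\#\{k\le n: I_{n,k}\text{ is within $\delta$ of an oblique corner}\}=0$.
\end{itemize}
The rescaled size of the hole is
\[ \gamma_n(t)=\frac{n\,|I_{n,\lfloor nt\rfloor}|}{P\,a_n}. \]

Next we define the limits. Let $\mathfrak B$ be the BM, of variance $\sigma^2t$, to which the periodic process converges, and let $\mathfrak L_t=\lim_{\eps\to0}(2\eps)^{-1}\int_0^t1_{\{|\mathfrak B_s|<\eps\}}ds$. Let $\gamma\ge0$ be bounded on $[s,1]$ for every $s>0$. Given $\mathfrak B$, take a Poisson process of intensity $2\gamma(t)\,d\mathfrak L_t$. We write $Q(\gamma,p)$ for the law of $\pm|\mathfrak B|$, where the sign changes exactly at the Poisson points. If there are finitely many points, the initial sign is chosen independently and is $+$ with probability $p$. Otherwise the sign at time $1$ is an independent fair one.

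\begin{Remark}
The processes qRBM$(c,\sigma)$ and QRBM$(c,\sigma)$ of \cite{NSz} correspond to $2\gamma=c$, $p=1/2$ and to $2\gamma=c/\sqrt t$. In the latter case there are infinitely many points and $p$ plays no role. A constant $\gamma$ gives the snapping out BM of \cite{Le}. The law $Q(0,p)$ is a mixture of reflected BM and its negative.
\end{Remark}

\begin{Theorem}\label{t1}
Assume (H1) and (H2), and let $x_0$ have any law $\nu\ll\mu$.
\begin{enumerate}
\item Suppose that on every $[s,1]$, $s>0$, the $\gamma_n$ are uniformly bounded and converge weakly to $\gamma$. Then $({\bf W}_n)$ is tight, and every limit law is $Q(\gamma,p)$ for some $p$. If the $\gamma_n$ are uniformly bounded on $[0,1]$, then ${\bf W}_n\Rightarrow Q(\gamma,\nu(X_0>0))$.
\item If $\gamma_n\to\infty$ in measure, then ${\bf W}_n\Rightarrow\mathfrak B$.
\end{enumerate}
\end{Theorem}

For a single sequence of holes we can say more.

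\begin{Theorem}\label{t2}
In the setting of Theorem \ref{t1}, let $I_{n,k}=I_k$ and $\alpha_k=|I_k|$, and suppose that $k\alpha_k/a_k\to c\in[0,\infty]$.
\begin{enumerate}
\item If $c=\infty$, then ${\bf W}_n\Rightarrow\mathfrak B$.
\item If $0<c<\infty$, then ${\bf W}_n$ converges to QRBM$(2c/P,\sigma)$.
\item If $c=0$, every limit law is $Q(0,p)$ for some $p$. If moreover $\sum\alpha_k/a_k<\infty$, the particle almost surely crosses the wall finitely often, and $p$ is the probability that it ends up on the right. If instead the series diverges and $\alpha_k$ is nonincreasing, then $p=1/2$.
\end{enumerate}
\end{Theorem}

The critical size is therefore $k^{-1/2}$ for a finite horizon and $\sqrt{(\log k)/k}$ for an infinite one. A symmetric configuration has no oblique corners, so in the geometry of \cite{NSz} condition (H2) is void. All four cases of their theorem thus hold for {\it every} choice of the positions of the holes, with $c_2=2/P$. For an infinite horizon and a nonsymmetric configuration, even the case of a closed wall appears to be new.

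We do not treat holes whose size stays bounded below, or a wall tangent to a scatterer. Nor do we treat holes that remain in an oblique corner. There a trajectory can meet the hole twice in one corner series, and we expect a different rate.

The proof rests on a balance of mass. The flux through the hole equals $|I_k|/P$ times the difference of two averages of the particle density, each taken over the fans of rays arriving at the hole from one side. We show that these averages are the one-sided boundary values of the macroscopic density. (Averages over such fans also occur in \cite{Can}.) No growth lemma is used for the table with the wall. Instead we prove a divergence estimate, in the spirit of the tail bound of \cite{SC}, and combine it with the div-curl argument \cite{Mu} and with Nash's energy method \cite{Na}.

Section 2 contains these estimates, and Section 3 the proofs of the theorems.

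\section{Limit theorems for the Lorentz process with a wall}

In this section the holes $I_k$, $k\in\mathbb Z$, are arbitrary unions of at most $J$ intervals unless we say otherwise. We increase $J$ so that the whole wall is an admissible hole. The constants $C$ and $\theta<1$ depend only on the table and on $J$ unless indicated, and $\theta$ is taken close enough to $1$ for all statements below.

We regard $\mu$ as a measure on trajectories, under which every $x_k$ has law $\mu$. Time reversal gives a system of the same kind, so every statement has a reversed version. Group the scatterers periodically into {\it cells} of measure $1$, labelled by $\mathbb Z$. Let $\zeta_k$ be the label of $x_k$, so that $\zeta_k-X_k$ is bounded.

The corners cut the boundaries of the scatterers into {\it arcs}. Let $\omega_k$ be the arc containing $x_k$. A {\it future functional at time $k$} is a function
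\[ G=f(x_{k+j})\,g(\omega_k,\dots,\omega_N),\qquad j\ge0,\quad |f|,|g|\le1,\quad \theta^j\operatorname{Lip}f\le1, \]
viewed as a function of $x_k$. {\it Past functionals} are defined by time reversal. Let $\mathcal G_k=\sigma(\omega_j:j\ge k)$. Estimates that are uniform over future functionals extend by approximation to $\mathcal G_k$-measurable functions bounded by $1$. For integrable $F$ we put
\[ U_k=\mathbb E_\mu[F\mid\mathcal G_k],\qquad \|F\|_{(k)}=\|U_k\|_1,\qquad \rho_k(z)=\int_{\zeta_k=z}F\,d\mu . \]
The sequence $U_k$ is a reverse martingale, and $\|F\|_{(k)}$ is nonincreasing in $k$.

\subsection{The periodic process}

Let $T$ be the billiard map without the wall and $\bar\mu$ the invariant probability of its quotient. Let $\kappa$ be the change of label in one step, $S_n=\sum_{j<n}\kappa\circ T^j$, and $p_n(z)=\bar\mu(S_n=z)=p_n(-z)$. The following facts are known; see \cite{BSC,Y,Ch,SV04,SV07,CD,PT}, and \cite{CM} for the geometry.

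\begin{Proposition}\label{p1}
\begin{itemize}
\item[(a)] $S_{nt}/a_n$ converges weakly to a BM with $\sigma>0$. Moreover $a_np_n(z)-(2\pi\sigma^2)^{-1/2}e^{-z^2/(2\sigma^2a_n^2)}\to0$ uniformly in $z$.
\item[(b)] $\bar\mu(|\kappa|>x)\le Cx^{-2}$. For every $V$ there is $\beta>0$ such that the probability that two of the first $V\log x$ steps exceed $x$ is $O(x^{-2-\beta})$.
\item[(c)] On the quotient Young tower, the transfer operators $\mathcal P_u$ twisted by $e^{iu\kappa}$ act on a Banach space contained in $L^1$, and $\mathcal P_u^n=\lambda_u^n\Pi_u+O(\theta^n)$ uniformly in $|u|\le\pi$. Here $|\lambda_u|\le e^{-u^2/C}$, $\lambda_u=0$ outside a neighbourhood of $0$, $\lambda_0=1$, and $\Pi_0$ is integration.
\item[(d)] A free segment of length $d\ge C$ has a direction within $C/d$ of one of finitely many directions. If it ends on a scatterer, it makes an angle at most $Cd^{-1/2}$ with the boundary. If it is tangent there, its continuation meets a scatterer within distance $C$.
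\end{itemize}
\end{Proposition}

We use (c) in the following form. For Lipschitz $\phi,\psi$ put $\mathcal C_n(u)=\int\phi\,e^{iuS_n}\psi\circ T^n\,d\bar\mu$. Then, for $n>g$ and with Lipschitz norms,
\begin{equation}\label{spec}
\begin{split}
\mathcal C_n(u)&=\lambda_u^{n-g}\,\mathcal C_g(u)+O(\theta^g\|\phi\|\|\psi\|),\\
\mathcal C_g(0)&=\textstyle\int\phi\int\psi+O(\theta^g\|\phi\|\|\psi\|).
\end{split}
\end{equation}
Indeed, $\phi$ and $\psi$ are approximated exponentially well by functions of the $2i+1$ central symbols of the tower. After a shift by $i$, these have Banach norm at most $C^i$ times their supremum. Apply (c) at times $n$ and $g$, with $i$ a small multiple of $g$. The second line also holds for any bounded function $\psi$ of $(\kappa\circ T^j)_{j\ge0}$, with its supremum norm.

\subsection{Regularity of past and future functionals}

Let $O$ be an open set of vectors leaving one arc, or leaving one side of the wall. Start a trajectory at $x_0\in O$ and unfold its reflections at the wall. Let $t_j$ be the time of its $j$-th collision with a scatterer and $K_j$ the curvature there ($K_0=0$ on the wall). Put
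\[ \tau_j=t_{j+1}-t_j,\qquad c_j=\cos\varphi_j,\qquad \beta_j=2K_j/c_j. \]
A Jacobi field is a continuous piecewise linear function $\xi(t)$ whose derivative jumps by $\beta_j\xi(t_j)$ at $t_j$. Fix $N$ and take the field with $\xi(0)=c_0$ and $\dot\xi(t_N+)=0$. It is positive and decreasing. Write $\xi_j=\xi(t_j)$ and $q_j=-\dot\xi(t_j-)$. In the coordinates $(l,\varphi)$ this field is the tangent vector
\[ e=(1,-b),\qquad b=K_0+q_1. \]

We assume that $q_1\le C_0$ on $O$ for all large $N$. By \eqref{rec} below, this holds if $\tau_0$ is bounded below, and also if $c_1$ and $\tau_1$ are. A flight is {\it singular} if it is tangent to a scatterer or meets a corner or an endpoint of the hole.

\begin{Lemma}\label{l1}
There are measures $\mathfrak m_j$ on $O$, $j\ge0$, with $\mathfrak m_j(O)\le C\theta^j$, such that for every future functional $G$, all large $N$ and all $u\ge0$,
\begin{equation}\label{div}
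\bigl|\dv\bigl(G\,e^{-ub}\cos\varphi\;e\bigr)\bigr|\le(1+u)\,e^{-u\inf K_0}\sum_{j\ge0}\mathfrak m_j
\end{equation}
in the sense of measures. The measure $\mathfrak m_0$ has bounded density. For $j\ge1$, $\mathfrak m_j$ has a part with density at most $C/c_j$, and a part carried by the curves where the $j$-th flight is singular. Here $C$ depends also on $C_0$.
\end{Lemma}

\begin{proof}
{\it Decay.} We have
\begin{equation}\label{rec}
q_j=q_{j+1}+\beta_j\xi_j\quad(j\ge1),\qquad \xi_j=\xi_{j+1}+\tau_jq_{j+1}.
\end{equation}
Hence $\xi_j\le Cc_jq_j$ for $j\ge1$, while $q_{j+1}\le\xi_j/\tau_j$ and $\xi_j\ge(1+\tau_j/C)\xi_{j+1}$. Consecutive very short flights form a series in a corner. The angle of the corner is positive, so such series have bounded length. Therefore $\xi_j,q_j\le C\theta^j$.

A flight of length $\tau_i\ge1$ contains a straight segment of length at least $\tau_i/2$ with an end on a scatterer. By Proposition \ref{p1}(d), $\xi_{i+1}\le Cc_ic_{i+1}/\tau_i\le C\tau_i^{-3/2}$. Apply this to the longest flight before $t_j$ and interpolate with the exponential bound. After increasing $\theta$,
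\begin{equation}\label{dec}
q_j\le C\theta^j,\qquad \xi_j\le C\theta^j(1+t_j)^{-5/4}.
\end{equation}

{\it Regular domains.} Consider a domain on which the first $N$ flights are nonsingular. The quantity $B=q_1/c_0$ is the minimum of $\sum(y_{j+1}-y_j)^2/\tau_j+\sum\beta_jy_j^2$ under the constraint $y_0=1$, attained at $y_j=\xi_j/c_0$. Thus
\[ c_0^2\,dB=\sum_{j\ge1}\xi_j^2\,d\beta_j-\sum_{j\ge0}q_{j+1}^2\,d\tau_j, \]
where $|d\tau_j|\le|dl_j|+|dl_{j+1}|$ and $|d\beta_j|\le C(|dl_j|/c_j+|d\varphi_j|/c_j^2)$.

Along $e$ we have $|dl_j|,|d\varphi_j|\le Cq_j$ for $j\ge1$. The Jacobi field of $\partial_\varphi$ is positive and increasing, and its Wronskian with $\xi$ is $c_0$. So along $\partial_\varphi$ we have $|dl_j|\le c_0/(c_jq_j)$ and $|d\varphi_j|\le Cc_0/\xi_j$. Using $\xi_j\le Cc_jq_j$, we get
\[ |e\cdot\nabla G|\le C,\qquad c_0|e\cdot\nabla b|\le C,\qquad c_0|\partial_\varphi b|\le C+Cc_0\sum_{j\ge1}q_j/c_j. \]
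This bounds the divergence inside the domain as claimed, with density $Cc_0q_j/c_j$ for $\mathfrak m_j$.

{\it Boundaries.} By the Gauss--Green formula it remains to add the fluxes through the boundaries of the regular domains. On a boundary curve the first singular flight, say the $j$-th, is tangent to a fixed scatterer or passes through a fixed point, at some time $t$. Parametrize the curve by the direction $\vartheta$ of the flight at that moment. The form $\cos\varphi\,dl\wedge d\varphi$ is invariant, so the flux of $\cos\varphi\,e$ is $\xi(t)|d\vartheta|$. On the grazing side of a tangency it vanishes, since $\xi_j\le Cc_jq_j$. We include the remaining fluxes in $\mathfrak m_j$. In both parts of $\mathfrak m_j$ we take the supremum over $N$.

{\it Total mass.} By \eqref{dec}, the corners and the endpoints of the hole contribute at most $C\theta^j$. So does any single scatterer $O'$, whether through tangencies or through $\int_{x_j\in O'}q_jc_j^{-1}d\mu$; here we use the invariance of $\mu$.

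It remains to sum over the scatterers $O'$ whose horizontal distances $d$ from $O$ and $d'$ from the wall are both large. The points with $t_{j-1}\ge d/2$ contribute at most $C\theta^jd^{-5/4}$, by \eqref{dec} and $q_j\le\xi_{j-1}/\tau_{j-1}$. For the other points the $j$-th flight has length at least $d/2$, so $q_j\le C\theta^j/d$. It reaches $O'$ along a straight segment of length at least $d_*=\min(d/2,d')$. Now use Proposition \ref{p1}(d). At a collision $c_j\le Cd_*^{-1/2}$, and the integral of $c_j^{-1}$ over such points is at most $Cd_*^{-1/2}$. At a tangency the flight ends within distance $C$, so $\xi(t)\le Cq_j$, and $\vartheta$ ranges over a set of measure at most $C/d_*$. Finally, $\sum_{O'}(d^{-5/4}+d^{-1}d_*^{-1/2})\le C$.
\end{proof}

\begin{Lemma}\label{l2}
Let $F$ be a past functional and $G$ a future functional at the same time. If $\chi\in C^1$ is compactly supported in the phase space of an arc, away from the corners and from grazing, then for small $v\in\mathbb R^2$
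\begin{equation}\label{trans}
\Bigl|\int\chi(x)G(x)\bigl(F(x-v)-F(x)\bigr)\,dx\Bigr|\le C_\chi|v|.
\end{equation}
On a cell at distance at least $1$ from the wall, for every $\eps\in(0,1)$ there is $\tilde F$ with $|\tilde F|\le1$ and $\operatorname{Lip}\tilde F\le C\eps^{-C}$ such that
\[ \Bigl|\int_{\rm cell}(F-\tilde F)G\,d\mu\Bigr|\le\eps \]
for all future functionals $G$, whatever the later holes are. If $F\ge0$, then $\tilde F\ge0$.
\end{Lemma}

\begin{proof}
For smooth compactly supported vector fields, $\int\partial_1V\wedge W=\int(W_2\dv V+V_2\dv W)$, and there is a similar identity for $\partial_2$. By mollification,
\[ \Bigl|\int\bigl(V(x-v)-V(x)\bigr)\wedge W(x)\,dx\Bigr|\le C|v|\bigl(\|V\|_\infty\|\dv W\|+\|W\|_\infty\|\dv V\|\bigr) \]
for bounded compactly supported fields whose divergences are finite measures.

Let $(1,-b)$ and $(1,b')$ be the fields of Lemma \ref{l1} for the future and for the past. Take
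\[ V=\chi_1Fe^{-ub'}(1,b'),\qquad W=\chi Ge^{-ub}(1,-b), \]
where the cutoff $\chi_1$ equals $1$ near the support of $\chi$. Integrate over $u\in(0,\infty)$. Since $\int_0^\infty(b+b')e^{-u(b+b')}du=1$ and $\inf K_0>0$, Lemma \ref{l1} gives \eqref{trans}.

Away from the wall, if $\cos\varphi\ge\eps$ on the support of $\chi$, we can take $C_\chi=C\eps^{-C}\|\chi\|_{C^1}$. So it suffices to mollify $F$ at a scale that is a large power of $\eps$, and to cut it off where $\cos\varphi$ is of order $\eps$ or less.
\end{proof}

Take the later holes to be the whole wall and use \eqref{spec}, with $\eps$ exponentially small in $g$. For a past functional $F$ at time $k$, supported in one such cell, and a function $H$ of $(\kappa(T^jx_k))_{j\ge g}$ with $|H|\le1$, we obtain
\begin{equation}\label{mix}
\Bigl|\int FH\,d\mu-\int F\,d\mu\int H\,d\bar\mu\Bigr|\le C\theta^g.
\end{equation}

For a point $y$ on a given side of the wall, let $\langle G\rangle_y=\frac12\int G(y,\varphi)\cos\varphi\,d\varphi$ be the average of $G$ over the fan of rays leaving $y$.

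\begin{Lemma}\label{l3}
For $\eps,\delta>0$ there are $L$ and $\eta>0$ with the following property. If the next $L$ holes have size at most $\eta$, then $|\langle G\rangle_y-\langle G\rangle_{y'}|\le\eps$ for every future functional $G$ and almost all $y,y'$ that lie in one component of the wall, within $\eta$ of each other, and at distance at least $\delta$ from the oblique corners.
\end{Lemma}

\begin{proof}
By compactness we may take $y,y'$ near a fixed $y_0$, which is an interior point of the wall or a right-angled corner. At such a corner, a ray that hits the adjacent scatterer at once is reflected away from the wall, so its second flight is bounded below. Hence, after discarding directions of measure $\eps/10$, Lemma \ref{l1} applies near $y_0$ with some $C_0$. Choose $L$ so that $\sum_{j>L}\mathfrak m_j(O)<\eps/10$.

Close the wall for a moment. The rays from $y_0$ form a diverging front, so only countably many of them are singular or infinite during the first $L$ flights. Discard directions of measure $\eps/10$ again. We are left with finitely many closed intervals of directions on which, for $y$ near $y_0$, these flights are nonsingular and smooth in $(y,\varphi)$.

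Since the front diverges, the height at which any of these flights meets the wall has $\varphi$-derivative bounded away from zero. So the directions that can hit one of the $L$ holes from a point of $[y,y']$ are covered by a bounded number of intervals of length $O(\eta)$. Discard these as well.

On the remaining rectangles $[y,y']\times[\varphi_1,\varphi_2]$, the measures $\mathfrak m_0,\dots,\mathfrak m_L$ have bounded density. Integrate \eqref{div} with $u=0$ over these rectangles. The sides $\varphi=\text{const}$ and the measures $\mathfrak m_0,\dots,\mathfrak m_L$ contribute $O(\eta)$. The other measures contribute less than $\eps/10$. The sides at $y$ and $y'$ give the difference we want to bound.
\end{proof}

Let $\mathcal R$ be the map with the wall closed.

\begin{Lemma}\label{l4}
$\mathcal R$ has no invariant set of finite positive measure.
\end{Lemma}

\begin{proof}
Let $E$ be such a set. If a smooth $f$ with $|f|\le1$ is close to $1_E$ in $L^2$, then so is $f\circ\mathcal R^j$ for every $j\in\mathbb Z$. Hence $1_E$ is an $L^2$-limit of future functionals, and also of past functionals. By \eqref{trans}, $E$ has locally finite perimeter in the phase space of each arc. We use the standard properties of its reduced boundary \cite{EG}.

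A weak limit in \eqref{div} gives, locally, a bounded field $V=1_E\cos\varphi\,(1,-b)$ with $b\ge\inf K_0>0$ and $|\dv V|\le\mathfrak m:=\sum\mathfrak m_j$. Let $\Gamma$ be the part of the reduced boundary where the tangent has slope in $[0,\infty]$. The singular curves are countably many $C^1$ curves of negative slope, so they meet $\Gamma$ in an $\mathcal H^1$-null set. Off these curves $\mathfrak m$ is absolutely continuous. Therefore $\mathfrak m(B(x,r))=o(r)$ for $\mathcal H^1$-almost every $x\in\Gamma$.

Blowing up $V$ at such a point gives a bounded divergence-free field that vanishes on one side of the tangent line. On the other side its normal component has constant sign and is bounded away from zero. This is impossible, so $\mathcal H^1(\Gamma)=0$. Time reversal disposes of the negative slopes.

Thus $E$ has zero perimeter, and it is the phase space of a finite union of arcs. Take one of these arcs that reaches farthest from the wall. The rays that leave it near its farthest point, heading away from the wall, land on arcs that reach farther. This contradicts invariance.
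\end{proof}

\subsection{Displacement}

\begin{Lemma}\label{l5}
Let $x\ge2$, $t\ge1$, $M\ge1$ and $h=t\,\ell(x)/x^2$. Then
\begin{itemize}
\item[(a)] $\bar\mu(\max_{j\le t}|S_j|>x)\le Ch$;
\item[(b)] $\mu(|\zeta_k|\le Mx,\ \max_{j\le t}|\zeta_{k+j}-\zeta_k|>x)\le C_M\,hx$.
\end{itemize}
As $x\to\infty$ and $h\to0$, the bounds improve to $o(h)$ and $o(hx)$.
\end{Lemma}

\begin{proof}
It suffices to prove the last assertion, because the bounds are trivial when $h$ is bounded below. Let $g=\lceil V\log x\rceil$ with $\theta^g\le x^{-10}$.

(a) If $t\le g$, the event requires one step larger than $x/2$ or two steps larger than $x/(2g)$. It is empty for a finite horizon. Otherwise its probability is $O(t/x^2)=o(h)$ by Proposition \ref{p1}(b).

If $t>g$, call the probability $\pi$ and choose $n$ with $a_n\asymp x$. The interval $[0,n]$ contains $N\asymp1/h$ blocks of length $t$ separated by gaps of length $t$. By the invariance principle, the probability that no block has a displacement above $x$ tends to $1$. By \eqref{mix} it is at most $(1-\pi)^N+CN\theta^g$. Hence $N\pi\to0$.

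(b) If $|\zeta_k|\ge x/4$, the periodic continuation of $x_k$ moves by at least $x/5$, and (a) applies. Otherwise we use Ottaviani's argument. Let $\tau\le k+t$ be the first time with $|\zeta_\tau|>3x/4$.

Let $E_0$ be the set of trajectories for which, at some time $j\in[k,k+t)$ with $|\zeta_j|\le x$, either the next flight travels horizontally more than $x/100$, or two of the next $g$ periodic steps exceed $x/(100g)$. For a finite horizon $E_0$ is empty. Otherwise Proposition \ref{p1}(b) gives $\mu(E_0)\le Ct/x=o(hx)$; a flight whose long part comes after the wall is counted by its endpoint.

Outside $E_0$, our trajectories lie in $E=\{|\zeta_k|<x/4,\ \tau\le k+t,\ |\zeta_\tau|\le x\}$. Apply \eqref{mix} and (a) for each value of $(\tau,\zeta_\tau)$. On a part of $E$ of measure at least $\frac12\mu(E)-Ctx\theta^g$, the periodic continuation of $x_\tau$ moves by less than $x/10$ between its steps $g$ and $g+t$. Outside $E_0$, such a trajectory has $|\zeta_{k+t}|\ge x/2$. Running backwards from time $k+t$,
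\[ \mu(|\zeta_k|<x/4,\ |\zeta_{k+t}|\ge x/2)\le\sum_{|z|\ge x/2}\bar\mu\bigl(\max_{j\le t}|S_j|>|z|/3\bigr)=o(hx).\qedhere \]
\end{proof}

\subsection{Local equilibrium}

To a large scale $r$ we associate
\[ m=\lceil r^{1.9}\rceil,\qquad w=r^{0.99}. \]
Note that $a_m\ge r^{0.95}$. In the next two lemmas $F$ is a past functional with $0\le F\le1$.

\begin{Lemma}\label{l6}
Let $|z|\ge2w$. Let $F$ be a past functional at time $k$ and $G$ a future functional at time $k+m$. Then
\[ \Bigl|\int_{\zeta_k=z}FG\,d\mu-\rho_k(z)\sum_{|z'-z|\le w}p_m(z'-z)\int_{\zeta_{k+m}=z'}G\,d\mu\Bigr|\le r^{-0.07}\rho_k(z)+r^{-1.4}. \]
\end{Lemma}

\begin{proof}
By Lemma \ref{l2} with $\eps=r^{-5}$, we replace $F$ on the cell $z$ by a function $\phi(x_k)$ with Lipschitz constant at most $r^C$. This is a past functional at time $k+m$. So by the reversed lemma we may also replace $G$, on each cell $z'$ with $|z'-z|\le w$, by a similar function $\psi_{z'}(x_{k+m})$.

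Let $g=\lceil V\log r\rceil$ with $V$ large, and let $A=\{\max_{j\le m}|S_j(x_k)|>w\}$. Outside $A$ the trajectory misses the wall and ends in one of these cells. Separate the first $g$ steps from the rest, and use \eqref{spec} and Lemma \ref{l5}(a):
\[ \int_A\phi\le Cr^{-0.075}\textstyle\int\phi+Cr^{-1.9}. \]
Up to this error, our integral is $\sum_{z'}\int\phi\,1_{\{S_m=z'-z\}}\psi_{z'}\circ T^m\,d\bar\mu$.

Now use Fourier inversion and \eqref{spec}. We have $|\mathcal C_g(u)-\mathcal C_g(0)|\le|u|\int\phi|S_g|$ and $\int|u||\lambda_u|^{m-g}du\le C/m$. Comparing with the case $\phi=\psi=1$, we see that each term equals
\[ p_m(z'-z)\int\phi\int\psi_{z'}+O\Bigl(\frac1m\int\phi\,(|S_g|+g)+r^{-5}\Bigr). \]
By Lemma \ref{l5}(a), $\int\phi|S_g|\le r^{0.6}\int\phi+Cr^{-0.59}$. There are $O(w)$ terms and $w/m\le r^{-0.91}$, so the lemma follows.
\end{proof}

Let $F$ be a past functional at time $k-m$, and let $|z|\ge2w$. Apply the reversed Lemma \ref{l6} to $\mathcal G_k$-measurable functions supported in the cell $z$. This gives
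\begin{equation}\label{loc}
\int_{\zeta_k=z}|U_k-\rho_k(z)|\,d\mu+|\rho_k(z)-(p_m*\rho_{k-m})(z)|\le Cr^{-0.07}.
\end{equation}

\begin{Lemma}\label{l7}
Let $F$ be a past functional at time $k-m$, and put $\Delta_k=\|U_{k+m}-U_k\|_2$. For every interval $\Lambda\subset\{|z|\ge3w\}$ of at most $8r$ cells,
\[ \osc_\Lambda\rho_{k+m}\le C\sqrt r\,\Delta_k/a_m+Cr^{-0.02}. \]
\end{Lemma}

\begin{proof}
Enlarge $\Lambda$ by $w$ on both sides to get $\Lambda'$, and put $\mathcal E=\sqrt r\,\Delta_k+r^{0.93}$. Integrate $|U_{k+m}-U_k|$ over $\{\zeta_k,\zeta_{k+m}\in\Lambda'\}$. By the Cauchy--Schwarz inequality, \eqref{loc} and Lemma \ref{l5}(a),
\[ \sum_{z,z'\in\Lambda'}p_m(z'-z)\,|\rho_k(z)-\rho_{k+m}(z')|\le C\mathcal E. \]
Split $\Lambda'$ into consecutive blocks $\Lambda_i$ of between $a_m/2$ and $a_m$ cells. Let $u_i$ be the average of $\rho_{k+m}$ on $\Lambda_i$. By the local limit theorem, $p_m\ge1/(Ca_m)$ within a block and between adjacent blocks. Hence
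\[ \sum_i\sum_{z\in\Lambda_i}|\rho_k(z)-u_i|+a_m\sum_i|u_{i+1}-u_i|\le C\mathcal E. \]
Since also $p_m\le C/a_m$, estimate \eqref{loc} at time $k+m$ gives $|\rho_{k+m}-u_1|\le C\mathcal E/a_m+Cr^{-0.07}$ on $\Lambda$.
\end{proof}

The next statement serves as an upper bound on the heat kernel. Put $t_i=\lceil C_14^i/\ell(2^i)\rceil$, where $C_1$ is a large constant. Then $a_{t_i}\asymp2^i$.

\begin{Proposition}\label{p2}
Let $\nu\ll\mu$ be the law of $x_0$ and let $\eps>0$. There is $\eta>0$ such that the following holds for every $k_1$ and every $i_0\ge i_0(\nu,\eps,k_1)$. If $|I_k|\le\eta$ for $k_1\le k\le t_{i_0}$, there are finitely supported functions $f_i:\mathbb Z\to[0,2^{-i}]$, $i\ge i_0$, with $\sum_zf_i(z)\le1$, such that $F_i=f_i(\zeta_{t_i})$ satisfies
\[ \|d\nu/d\mu-F_i\|_{(t_i)}\le\eps,\qquad\|F_i-F_{i+1}\|_{(t_{i+1})}\le C2^{-i/100}. \]
The support of $f_i$ lies in $|z|\le2^{1.06i}$. For any events $E_i\in\mathcal G_{t_i}$,
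\begin{equation}\label{union}
\nu\Bigl(\bigcup_{i\ge i_0}E_i\Bigr)\le2\eps+\sum_{i\ge i_0}2^{-i}\mu(E_i).
\end{equation}
\end{Proposition}

\begin{proof}
Call $f$ {\it $r$-spread} if $0\le f\le1/r$, $\sum f\le1$, and $f$ is supported in $|z|\le r^{1.06}$.

{\it Doubling the scale.} Let $r$ be a large power of $2$, let $f$ be $r$-spread, and let $C_1\le t\,\ell(r)/r^2\le10C_1$. We claim that for every $k$ there is a $2r$-spread $f'$ with
\begin{equation}\label{step}
\|f(\zeta_k)-f'(\zeta_{k+t})\|_{(k+t)}\le Cr^{-0.01}.
\end{equation}
Put $F=rf(\zeta_k)$, so that $\|F\|_2^2\le\int F\le r$. Martingale increments are orthogonal, so some $j\in[k+m,k+t-m]$ has $\Delta_j^2\le2rm/t$. If $C_1$ is large, Lemma \ref{l7} bounds the oscillation of $\rho_{j+m}$ by $1/4$ on every interval of $8r$ cells in $|z|\ge3w$. The average on such an interval is at most $1/8$. Thus $\rho_{j+m}\le1/2$ for $|z|\ge3w$.

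The cells with $|z|<3w$ carry mass $O(r^{0.99})$. By Lemma \ref{l5}(b), so do the cells with $|z|>(2r)^{1.06}$, at any time in $[k,k+t]$. Summing \eqref{loc} over the other cells gives
\[ \int(U_{j+m}-\tfrac12)_+\,d\mu\le Cr^{0.99}. \]
By Jensen's inequality the same holds for $U_{k+t}$. Take $f'=r^{-1}\min(\rho_{k+t},1/2)$ on $|z|\le(2r)^{1.06}$. Then \eqref{step} follows from \eqref{loc} at time $k+t$.

{\it Leaving the wall.} We may assume that $d\nu/d\mu$ is smooth with compact support. After increasing $k_1$, it is a constant multiple of a past functional at every time $k\ge k_1$. Fix a large $D$ and let $B$ be the union of the cells with $|z|<D$. By Lemma \ref{l4} and the mean ergodic theorem,
\[ \Bigl\|\frac1N\sum_{j<N}1_B\circ\mathcal R^j\Bigr\|_2\to0. \]
The $L^2$ norm of the density of $x_{k_1}$ does not depend on $k_1$. During $N$ steps from time $k_1$, the true dynamics differs from $\mathcal R$ on a set of measure at most $CN\eta$. So we can choose $N$ and $\eta$, independently of $k_1$, such that $\nu(|\zeta_{k_0}|<D)<\eps/10$ for some $k_0\in[k_1,k_1+N]$. By Lemma \ref{l5}(b), also $\nu(|\zeta_{k_0}|>D')<\eps/10$ for some $D'$ independent of the holes.

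For each cell with $D\le|z|\le D'$, apply Lemma \ref{l6} at time $k_0$ with $r=|z|$. This replaces the mass in the cell by $\nu(\zeta_{k_0}=z)$ times a truncated copy of $p_m(\cdot-z)$. The total error is $O(D^{-0.07})$, with a constant depending on $\nu$. The truncated copy is $r'$-spread for a power of two $r'\asymp|z|^{0.95}$, because $0.95\cdot1.06>1$.

Now apply \eqref{step} repeatedly to each of these functions until the scale $2^{i_0}$ is reached. The errors sum to $O(D^{-0.009})$. If $i_0$ is large, the freedom in $t$ lets us end the last step exactly at time $t_{i_0}$. The mixture of the results is $f_{i_0}$, and further applications of \eqref{step} give the $f_i$. Taking $D$ and then $i_0$ large proves the two norm estimates.

Finally, \eqref{union} follows by estimating $E_i$ under $F_i$ and passing to $F_{i+1}$ for the later events.
\end{proof}

Let $A_k^+$ and $A_k^-$ be the sets of trajectories that pass through $I_k$ between times $k$ and $k+1$, starting on the right and on the left respectively. By the invariance of the Liouville measure,
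\[ \mu(A_k^\pm)=|I_k|/P. \]

\begin{Proposition}\label{p3}
For $\eps,\delta,D>0$ there are $t$, $D'$ and $\eta>0$ with the following property. Suppose that $|I_j|\le\eta$ for $|j-k|\le t+1$, that $|I_k|>0$, and that $I_k$ is at distance at least $\delta$ from the oblique corners. Then there is a probability vector $f$ on $[D,D']$ such that
\[ \Bigl|\frac1{\mu(A_k^-)}\int_{A_k^-}G\,d\mu-\sum_zf(z)\int_{\zeta_{k+t+1}=z}G\,d\mu\Bigr|\le\eps \]
for all $\mathcal G_{k+t+1}$-measurable $G$ with $|G|\le1$. The same holds with the sides exchanged, and with time reversed.
\end{Proposition}

\begin{proof}
The first term is the average of $\langle G\rangle_y$ over $y\in I_k$. Cut the wall into finitely many short intervals $Y$. By Lemma \ref{l3}, this average is close to a convex combination of the averages of $\langle G\rangle_y$ over the intervals $Y$.

Each of the latter is the integral of $G$ against a fixed law $\nu_Y\ll\mu$ of $x_{k+1}$, carried by the right side. Apply Proposition \ref{p2} to these finitely many laws, with a common large $i_0$ and $t=t_{i_0}$. The resulting functions have mass at most $(2D+1)2^{-i_0}$ on $|z|\le D$. Their mass on the left is small too: the $\nu_Y$-probability of a crossing within $t$ steps is $O(t\eta)$, and we choose $\eta$ last. Restrict to $[D,2^{1.06i_0}]$ and normalize.
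\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

We may replace $X_k$ by $\zeta_k$ in the definition of ${\bf W}_n$. Fix $\eps>0$. By (H1), Proposition \ref{p2} applies for all large $n$, with $i_0$ independent of $n$.

\subsection{Tightness and boundary values}

For $L\ge1$ and $i_0\le i\le i_1$ put $y_i=L2^{(i_1+i)/2}$. For $i<i_1$ let
\[ E_i=\bigl\{|\zeta_{t_i}|\le y_i,\ \max_{t_i\le k\le t_{i+1}}|\zeta_k|>y_{i+1}\bigr\}. \]
Lemma \ref{l5}(b) gives $2^{-i}\mu(E_i)\le C(2^i/y_i)^{1/2}$. The same lemma handles the first $t_{i_0}$ steps. So by \eqref{union}, as $i_1\to\infty$,
\[ \nu\bigl(\max_{k\le t_{i_1}}|\zeta_k|>L2^{i_1}\bigr)\le2\eps+CL^{-1/2}+o(1). \]
Hence ${\bf W}_n$ is bounded in probability, and it is uniformly small on $[0,s_0]$ as $s_0\to0$. The same estimate, started from $F_j$ with $j$ large, shows that $\zeta_{t_i}/2^i$ is tight under $F_i$.

Given $s_0>0$, choose $i$ with $t_i\le s_0n<t_{i+1}$. The laws of the path after time $s_0n$ under $\nu$ and under $F_i\,d\mu$ differ by at most $\eps$, and $F_i\le C_{s_0}/a_n$. Cut $[s_0n,n]$ into blocks of length $\eta n$. By Lemma \ref{l5}(b), a displacement $\delta a_n$ within a given block, starting in a compact part of the rescaled line, has probability $o(\eta)$ as $n\to\infty$ and then $\eta\to0$. This proves tightness under $F_i\,d\mu$ on $[s_0,1]$. Since $\eps$ is arbitrary, $({\bf W}_n)$ is tight under $\nu$.

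To identify the limits, fix $s>s_0$. Let $0\le H\le1$ be a continuous function of finitely many values $\zeta_{\lfloor nt\rfloor}/a_n$ with $t\in[s_0,s]$, and put
\[ F=2^iF_i\,H. \]
This is a past functional at time $\lfloor sn\rfloor$, with $0\le F\le1$ and $\|F\|_2^2\le Ca_n$. Along a subsequence, $\rho_{\lfloor nt\rfloor}(\lfloor a_nx\rfloor)$ converges weakly, uniformly in $t\in[s,1]$, to a function $0\le\rho(t,x)\le1$ of constant total mass.

Let $\phi$ be smooth, zero near $0$, and constant near $+\infty$ and near $-\infty$. Then
\begin{equation}\label{heat}
\frac d{dt}\int\phi\,\rho\,dx=\frac{\sigma^2}2\int\phi''\rho\,dx.
\end{equation}
To see this, use blocks of length $\eta n$ again. By \eqref{mix} with $g=\lceil\log^2n\rceil$ and the invariance principle, the increment of the periodic continuation over a block is asymptotically Gaussian and independent of the past. The true and the periodic paths give the same value of $\phi$ unless one of them travels between the wall and the support of $\phi$. By Lemma \ref{l5} this costs $o(\eta)$ per block. Sum over the blocks and let $\eta\to0$.

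We turn to the boundary values. Sums over $k$ now run over $sn\le k\le n$. At each scale $r$, orthogonality gives $\sum_k\Delta_k^2\le m\|F\|_2^2\le Cma_n$. Also $m=o(n)$ for $r\le a_n$. By Lemma \ref{l7}, the mean over $k$ of $\osc_{[r,4r]}\rho_k$ is at most
\[ C\Bigl(\frac{r\,\ell(n)}{a_n\,\ell(r)}\Bigr)^{1/2}+Cr^{-0.02}+\frac{Cm}n. \]
Summing over dyadic $r$, we get for large $D$ and small $\delta$
\begin{equation}\label{trace}
\limsup_{n\to\infty}\frac1n\sum_k\ \osc_{D\le z\le2\delta a_n}\rho_k\le C\sqrt\delta+CD^{-0.02}.
\end{equation}
Consequently $\delta^{-1}\int_\delta^{2\delta}\rho(t,x)\,dx$ converges in $L^1(dt)$ as $\delta\to0$. Call the limit $\rho(t,0+)$, and define $\rho(t,0-)$ in the same way.

Put $\rho_k^\pm=\mu(A_k^\pm)^{-1}\int_{A_k^\pm}F\,d\mu$. By (H1) and (H2), Proposition \ref{p3} applies to all but an arbitrarily small proportion of the times $k$ with $|I_k|>0$. Its reversed version shows that $\rho_k^+$ is close to an average of the values $\rho_{k-t}(z)$ with $D\le z\le D'$. Together with \eqref{trace}, this gives
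\begin{equation}\label{fan}
\frac1n\sum_{k:\,|I_k|>0}\bigl|\rho_k^\pm-\bar\rho^\pm_k\bigr|\longrightarrow0,
\end{equation}
where $\bar\rho_k^\pm$ is the mean of $\rho(t,0\pm)$ over $[k/n,(k+1)/n]$.

For $x>0$ let $\rho^{\rm ev}(t,x)=\rho(t,x)+\rho(t,-x)$ and $\rho^{\rm od}(t,x)=\rho(t,x)-\rho(t,-x)$. Let $\mathcal N_t$ be the transition kernel of the reflected BM. By \eqref{heat} and conservation of mass,
\begin{equation}\label{even}
\rho^{\rm ev}(t,\cdot)=\mathcal N_{t-s}\,\rho^{\rm ev}(s,\cdot).
\end{equation}
The holes affect only the odd part.

\subsection{Proof of case 1 of Theorem \ref{t1}}

We have the exact identity
\begin{equation}\label{flux}
\int_{X_{k+1}>0}F\,d\mu-\int_{X_k>0}F\,d\mu=\frac{|I_k|}P\,(\rho_k^--\rho_k^+).
\end{equation}
Sum it over $k$ and divide by $a_n$. The $\gamma_n$ are bounded and converge weakly, so \eqref{fan} yields
\[ \frac d{dt}\int_0^\infty\rho^{\rm od}\,dx=-2\gamma(t)\,\rho^{\rm od}(t,0+). \]
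Together with \eqref{heat}, this gives
\[ \rho^{\rm od}(t,\cdot)=\mathcal N_{t-s}\,\rho^{\rm od}(s,\cdot)-2\int_s^t\gamma(u)\,\rho^{\rm od}(u,0+)\,\mathcal N_{t-u}(0,\cdot)\,du. \]
At $x=0+$ this is a Volterra equation with kernel $O((t-u)^{-1/2})$, so it has a unique bounded solution.

The densities of $Q(\gamma,p)$ satisfy \eqref{even} and the same equation. Indeed, given $\mathfrak B$, the mean of the sign is multiplied by $\exp(-4\int_s^t\gamma\,d\mathfrak L)$ between times $s$ and $t$, and the occupation density of $|\mathfrak B|$ at $0+$ is $2\mathfrak L$. Hence $\rho(t,\cdot)$ is obtained from $\rho(s,\cdot)$ by the transition kernel of $Q(\gamma,p)$.

Since $H$, $s_0$ and $\eps$ are arbitrary, every limit $Z$ of ${\bf W}_n$ is Markov on $(0,1]$ with these transitions, and $Z_0=0$. In particular $|Z|$ is a reflected BM. Let $s\to0$ along a sequence on which $\mathbb P(Z_s>0)$ converges, say to $p$. By Blumenthal's zero-one law, the sign of $Z_s$ becomes independent of $|Z|$. So $Z$ has law $Q(\gamma,p)$.

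Finally, let $E_i$ in \eqref{union} be the event of a crossing during $[t_i,t_{i+1})$. For any $k'$ we obtain
\begin{equation}\label{cross}
\nu(\text{a crossing during }[t_{i_0},k'])\le2\eps+C\sum_{t_{i_0}\le k\le k'}\frac{|I_k|}{a_k}.
\end{equation}
Suppose the $\gamma_n$ are uniformly bounded on $[0,1]$. Then for $k'=sn$ the sum is $O(\sqrt s)$, and a crossing before $t_{i_0}$ has probability $o(1)$. Thus $p=\nu(X_0>0)$. \qed

\subsection{Proof of case 2 of Theorem \ref{t1}}

We show that $\rho(t,0+)=\rho(t,0-)$. The set $A_k^+$ belongs to $\mathcal G_k$, so the average of $U_k$ over it is $\rho_k^+$. Next apply Proposition \ref{p3} forward in time to $G=U_{k+t+1}$, where $t$ is now the constant in that proposition. The average of $U_{k+t+1}$ over $A_k^+$ is close to an average of the values $\rho_{k+t+1}(z)$ on the {\it left} of the wall. By \eqref{trace} it is close to $\bar\rho_k^-$, in the mean over $k$.

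The two averages over $A_k^+$ differ by at most $\mu(A_k^+)^{-1/2}\|U_{k+t+1}-U_k\|_2$, and
\[ \sum_k\|U_{k+t+1}-U_k\|_2^2\le C(t+1)\,a_n. \]
For any fixed $M$, all but $o(n)$ of the times $k$ have $\mu(A_k^+)\ge Ma_n/n$. Over these times the mean of the difference is at most $C\sqrt{(t+1)/M}$. Let $n\to\infty$, then $M\to\infty$, and then let the errors in Proposition \ref{p3} and \eqref{trace} tend to zero. By \eqref{fan}, $\rho^{\rm od}(\cdot,0+)=0$ almost everywhere.

Thus $\rho^{\rm od}$ is a bounded solution of the heat equation on the half-line with zero boundary values, and it is given by the Dirichlet kernel. Together with \eqref{even}, this says that $\rho$ evolves by the heat kernel of the whole line. As before, every limit is Markov with this kernel and starts at $0$. \qed

\subsection{Proof of Theorem \ref{t2}}

If $c=\infty$, then $\gamma_n\to\infty$ pointwise. If $c<\infty$, then $\gamma_n(t)\to c/(P\sqrt t)$ uniformly on every $[s,1]$. So Theorem \ref{t1} gives cases 1 and 2 and the first assertion of case 3.

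If $\sum\alpha_k/a_k<\infty$, take $i_0$ large and $k'=\infty$ in \eqref{cross}. This shows that there are almost surely finitely many crossings, and it identifies $p$.

Now let $c=0$, and suppose that $\alpha_k$ is nonincreasing and the series diverges. Put
\[ d_i=\int F_i\operatorname{sgn}X_{t_i}\,d\mu,\qquad \Sigma_i=\sum_{t_i\le k<t_{i+1}}\frac{\alpha_k}{a_k}. \]
Then $\Sigma_i\to0$ and $\sum\Sigma_i=\infty$. Apply Subsection 3.1 with $n=t_{i+1}$ and $F=2^{i-1}F_{i-1}$. Since $\gamma=0$, the odd part evolves by $\mathcal N$ from time $1/16$ on. At that time the law under $F_{i-1}\,d\mu$ is within $\eps$ of the law under $\nu$, whose limits are of the form $Q(0,p)$. So by \eqref{fan}, for $t_i\le k<t_{i+1}$ with $\alpha_k>0$,
\[ 2^{1-i}(\rho_k^+-\rho_k^-)=a_n^{-1}\bigl(d_i\,\mathcal N_{k/n}(0,0)+e_k\bigr), \]
where $n^{-1}\sum_k|e_k|\le C\eps$ for large $i$.

Monotonicity gives $n\alpha_k/a_n\le C\Sigma_{i-1}$ for these $k$. Summing \eqref{flux} and using Proposition \ref{p2}, we get
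\[ |d_{i+1}|\le(1-\Sigma_i/C)\,|d_i|+C\eps\,\Sigma_{i-1}+C2^{-i/100}. \]
Hence $\limsup|d_i|\le C\eps$. The $\nu$-mean of $\operatorname{sgn}X_{t_i}$ is within $\eps$ of $d_i$, and $\eps$ is arbitrary. Therefore $p=1/2$. \qed

\begin{thebibliography}{99}
\bibitem{BT} D. Bansard-Tresse, The fractional Poisson process and other limit point processes for rare events in infinite ergodic theory, arXiv:2411.19337.
\bibitem{BS} L. A. Bunimovich, Ya. G. Sinai, Statistical properties of Lorentz gas with periodic configuration of scatterers, Comm. Math. Phys. 78 (1981).
\bibitem{BSC} L. A. Bunimovich, Ya. G. Sinai, N. I. Chernov, Statistical properties of two-dimensional hyperbolic billiards, Russian Math. Surveys 46 (1991).
\bibitem{Can} G. Canestrari, Linear response for Sinai billiards with small holes, arXiv:2604.19671.
\bibitem{Ch} N. Chernov, Decay of correlations and dispersing billiards, J. Stat. Phys. 94 (1999).
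\bibitem{CD} N. Chernov, D. Dolgopyat, Anomalous current in periodic Lorentz gases with infinite horizon, Russian Math. Surveys 64 (2009).
\bibitem{CM} N. Chernov, R. Markarian, {\it Chaotic Billiards}, AMS, 2006.
\bibitem{DSV} D. Dolgopyat, D. Sz\'asz, T. Varj\'u, Limit theorems for locally perturbed planar Lorentz processes, Duke Math. J. 148 (2009).
\bibitem{EG} L. C. Evans, R. F. Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press, 1992.
\bibitem{Le} A. Lejay, The snapping out Brownian motion, Ann. Appl. Probab. 26 (2016).
\bibitem{Mu} F. Murat, Compacit\'e par compensation, Ann. Scuola Norm. Sup. Pisa 5 (1978).
\bibitem{NSz} P. N\'andori, D. Sz\'asz, Lorentz process with shrinking holes in a wall, Chaos 22 (2012); arXiv:1111.6193.
\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80 (1958).
\bibitem{PSz} D. Paulin, D. Sz\'asz, Locally perturbed random walks with unbounded jumps, J. Stat. Phys. 141 (2010).
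\bibitem{PS} F. P\`ene, B. Saussol, Spatio-temporal Poisson processes for visits to small sets, Israel J. Math. 240 (2020).
\bibitem{PT} F. P\`ene, D. Terhesiu, Sharp error term in local limit theorems and mixing for Lorentz gases with infinite horizon, Comm. Math. Phys. 382 (2021).
\bibitem{SC} Ya. G. Sinai, N. I. Chernov, Ergodic properties of certain systems of two-dimensional discs and three-dimensional balls, Russian Math. Surveys 42 (1987).
\bibitem{Sz} D. Sz\'asz, Random walks and Lorentz processes, arXiv:2501.01378.
\bibitem{SV04} D. Sz\'asz, T. Varj\'u, Local limit theorem for the Lorentz process and its recurrence in the plane, Ergodic Theory Dynam. Systems 24 (2004).
\bibitem{SV07} D. Sz\'asz, T. Varj\'u, Limit laws and recurrence for the planar Lorentz process with infinite horizon, J. Stat. Phys. 129 (2007).
\bibitem{Y} L.-S. Young, Statistical properties of dynamical systems with some hyperbolicity, Ann. of Math. 147 (1998).
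\end{thebibliography}

\end{document}
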